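\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}

\begin{document}

\title[A short proof of the Calder\'on-Zygmund inequalities]{A short proof of the Calder\'on-Zygmund inequalities on evolving Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Wang proved that parabolic Calder\'on-Zygmund operators on a static manifold or a Ricci flow with bounded curvature are bounded on $L^p$ for $2\le p<\infty$. We give a short proof of their theorem which quotes only the Bishop-Gromov inequality. It uses no maximal function, no Calder\'on-Zygmund decomposition, no interpolation theorem, and no patching of local $L^p$ estimates.
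\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The theory of singular integrals of Calder\'on and Zygmund \cite{CZ52} yields, for compactly supported functions on $\mathbb{R}^n$ and $1<p<\infty$, the Calder\'on-Zygmund (CZ) inequality
\begin{equation}
\label{eq:hess}
  \|\mathrm{Hess}(u)\|_{L^p}\le C\left(\|u\|_{L^p}+\|\Delta u\|_{L^p}\right).
\end{equation}
On a complete manifold, the validity of \eqref{eq:hess} depends on the geometry. G\"uneysu and Pigola \cite{GP15} proved it when the Ricci curvature is bounded and the injectivity radius is positive. Han and Wang \cite{HW26a} proved it for $p\ge2$ assuming only bounded curvature, together with parabolic versions along the Ricci flow; see also \cite{HW26b}. The estimates of \cite{HW26a} come from combining heat kernel bounds with one general theorem on singular integrals. That theorem is the subject of this note.

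By an \emph{evolving manifold} we mean a connected $n$-manifold $M$ with complete metrics $g(t)$, $-1\le t\le0$, which are either independent of $t$ or solve the Ricci flow. We assume
\begin{equation}
\label{eq:curv}
  |Rm|\le\Lambda_0\quad\text{on}\quad \CM:=M\times[-1,0].
\end{equation}
Let $\CE$ and $\CF$ be vector bundles over $M$. A $(C_1,C_2)$-CZ operator takes sections of $\CF$ to sections of $\CE$ by
\[
  \CT f(x,t)=\int_{-1}^t\int_M\CK(x,t;y,s)f(y,s)\,d\mu_{g(s)}(y)\,ds.
\]
Here $\CK$ obeys Gaussian bounds with constant $C_1$, and $\CT$ has norm at most $C_2$ on $L^2$ (Definition~\ref{def:CZ}).

\begin{theorem}[\textbf{Main result}]
\label{thm:main}
Let $\CT$ be a $(C_1,C_2)$-CZ operator on an evolving manifold with \eqref{eq:curv}, and let $2\le p<\infty$. Then every $f\in C^\infty(\CM,\CF)$ with finite $L^p$ norm satisfies
\begin{equation}
\label{eq:main}
  \|\CT f\|_{L^p(\CM)}\le C\|f\|_{L^p(\CM)},\qquad C=C(n,p,\Lambda_0,C_1,C_2).
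\end{equation}
\end{theorem}

As in \cite{HW26a}, the bundles and the H\"older exponent of the kernel are regarded as fixed. Theorem~1.1 of \cite{HW26a} asserts \eqref{eq:main} with the left side taken over $M\times[-\frac14,0]$, and also over all of $\CM$ when $f$ is supported in a small cylinder at the final time. Both assertions are contained in Theorem~\ref{thm:main}. The heat kernel bounds of \cite{HW26a} serve only to show that particular operators are CZ operators, and play no role here.

The proof of Han and Wang follows the method of Caffarelli and Peral \cite{CP98}, Wang \cite{Wan03}, and Li and Wang \cite{LW06}. It controls the variation of the maximal function of $|\CT f|^2$ by summing over parabolic annuli, deduces an $L^p$ estimate on a small cylinder, and then passes to a global estimate. One can also approach the theorem through general theory. One route is to localize and treat the adjoint by the CZ decomposition, Marcinkiewicz interpolation and duality; see Coifman and Weiss \cite{CW71}, and Calzi and Rizzo \cite{CR26} for locally doubling spaces. Another is to use Hardy spaces, BMO and their interpolation theory on such spaces \cite{CMM08,MV16}. In both routes most of the work lies in the theorem being quoted. The proof below needs none of this theory and is written out in full.

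\begin{proof}[Outline of proof of Theorem~\ref{thm:main}]
We estimate the operator on \emph{bounded} sections $b$, and prove that for a fixed $N$ and all $\lambda>0$,
\begin{equation}
\label{eq:key-intro}
  |\{|\CT b|>N\lambda\}|\le C\,\frac{\|b\|_{L^\infty}^2}{\lambda^2}\,|\{|\CT b|>\lambda\}|.
\end{equation}
Since $b$ is bounded, the kernel can be integrated over $M$ first. The oscillation of $|\CT b|$ on a parabolic ball is then controlled by the $L^2$ bound and three integrals in the time variable. Next, we enlarge a ball until half of it lies outside the level set, and apply the finite Vitali lemma. The enlargement stops by radius $3$, because $\CT b$ extends by zero to $t<-1$ and most of a ball of that radius lies there. Thus \eqref{eq:key-intro} is global, although the volume is only locally doubling. Finally, we apply \eqref{eq:key-intro} to $f$ cut off at height about $\varepsilon\lambda$, use the $L^2$ bound for the rest of $f$, and integrate in $\lambda$.
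\end{proof}

The individual devices are classical. Lemma~\ref{lem:osc} is a form of the $L^\infty$--BMO estimate of Peetre, Spanne and Stein (see \cite[Chapter IV]{Ste93}), and the use of such an estimate to reach $L^p$ goes back to Stampacchia \cite{Sta65} and to Fefferman and Stein \cite{FS72}. The closest earlier work to \eqref{eq:key-intro} is the theorem of Bennett, DeVore and Sharpley \cite{BDS81} that BMO functions belong to weak $L^\infty$. Aalto \cite{Aal09} extended it to globally doubling metric spaces, and our choice of half-filled balls is the one used in these two papers. Cutting $f$ at a height proportional to $\lambda$ is Marcinkiewicz's device, and the final absorption is the usual end of a good-$\lambda$ argument. Acerbi and Mingione \cite{AM07} avoided maximal functions in CZ estimates by a different covering argument. What this note contributes is the direct route through \eqref{eq:key-intro}, in which the vanishing past replaces localization and no annular decomposition of the singular integral is needed.

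\medskip
\textbf{Structure of this paper:}

Section~\ref{sec:prelim} sets up the geometry. Section~\ref{sec:level} defines CZ operators and proves \eqref{eq:key-intro}. Section~\ref{sec:CZ} deduces Theorem~\ref{thm:main}.

\medskip
\textbf{List of important notation:}

\begin{itemize}
\item $\CM=M\times[-1,0]$ and $\CX=M\times(-\infty,0]$.
\item $d$, $dy$, $B_r(x)$, $V_x(r)$: distance, measure, ball and ball volume of $g(0)$.
\item $d_t$, $V_{x,t}(r)$: distance and ball volume of $g(t)$.
\item $P_r(X)$: parabolic ball in $\CX$. The measure of $E\subset\CX$ is $|E|$.
\item $\kappa$: the constant comparing the fibre metrics at different times.
\item $C$: a constant depending only on $n,\Lambda_0,C_1,C_2$ and the fixed numbers $\alpha,\kappa$. In Section~\ref{sec:CZ} it may also depend on $p$.
\end{itemize}

\section{Preliminary}
\label{sec:prelim}

We use volume comparison in the following form; see \cite[Chapter 7]{Pet16}. It follows from the usual statement and the inequalities $z\le\sinh z\le ze^z$ for $z\ge0$.

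\begin{theorem}[Bishop-Gromov]
On a complete $n$-manifold with $Rc\ge-(n-1)a^2$, where $a\ge0$,
\begin{equation}
\label{eq:BG}
  V_x(Rr)\le R^ne^{(n-1)aRr}\,V_x(r)\qquad\text{for all } x\in M,\ r>0,\ R\ge1.
\end{equation}
\end{theorem}

By \eqref{eq:curv}, this applies to $g(0)$ with $a=a(n,\Lambda_0)$. Moreover $|\partial_tg|\le C$, so that $C^{-1}g(0)\le g(t)\le Cg(0)$.

The bundles $\CE,\CF$ carry fibre metrics, and $\CE$ carries a compatible connection. We allow these to depend on $t$, as long as the fibre metrics at any two times agree up to a factor $\kappa\ge1$. For time-independent metrics, $\kappa=1$. For tensor bundles of a given type along the Ricci flow, $\kappa=\kappa(n,\Lambda_0)$. Replacing the measures and the fibre metrics by those at time $0$ changes all $L^p$ norms by bounded factors, and we make this replacement in all proofs. A parallel transport $\tau$ taken at time $t$ is an isometry for the fibre metric at time $t$. Hence, in the norm at time $0$,
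\begin{equation}
\label{eq:tau}
  |\tau v|\le\kappa|v|.
\end{equation}

We equip $\CX=M\times(-\infty,0]$ with the measure $dy\,ds$ and the distance $\max\{d(x,y),|t-s|^{1/2}\}$. The open ball of radius $r$ about $X=(x,t)$ is
\[
  P_r(X)=B_r(x)\times\{s\le0:|s-t|<r^2\}.
\]
Its time interval has length between $r^2$ and $2r^2$. With \eqref{eq:BG}, this gives
\begin{equation}
\label{eq:doubling}
  |P_r(X)|\ge r^2V_x(r)\quad(r>0),\qquad |P_{3r}(X)|\le C|P_r(X)|\quad(0<r\le1).
\end{equation}

\begin{lemma}[Vitali covering]
\label{lem:vitali}
A finite family of balls in a metric space has a disjoint subfamily $\{P_{r_i}(X_i)\}$ such that the balls $P_{3r_i}(X_i)$ cover the union of the family.
\end{lemma}

\begin{proof}
Select a ball of largest radius, discard all balls that meet it, and repeat. Each discarded ball lies in the triple of the ball that caused its removal.
\end{proof}

\section{Singular integrals and level sets}
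\label{sec:level}

The following definition is that of \cite[Section 5]{HW26a}. Fix $\alpha\in(0,1)$ and $\rho=\rho(n,\Lambda_0)>0$. In \cite{HW26a}, $\rho$ is a dimensional multiple of $\Lambda_0^{-1/2}$.

\begin{definition}
\label{def:CZ}
Let $\CK(x,t;y,s)\in\mathrm{Hom}(\CF_y,\CE_x)$ be smooth for $-1\le s<t\le0$. Put $\theta=t-s$ and
\[
  [\CK]_\alpha(x,t;y,s)=\sup\frac{|\CK(x,t;y,s)-\tau\CK(x',t;y,s)|}{d_t(x,x')^\alpha}.
\]
The supremum runs over all $x'$ with $0<d_t(x,x')<\rho\sqrt\theta$ and all parallel transports $\tau$ from $x'$ to $x$ along minimizing geodesics, at time $t$. The operator
\begin{equation}
\label{eq:T}
  \CT f(x,t)=\int_{-1}^t\int_M\CK(x,t;y,s)f(y,s)\,d\mu_{g(s)}(y)\,ds
\end{equation}
is a \emph{$(C_1,C_2)$-CZ operator} if
\begin{equation}
\label{eq:kernel}
  \theta|\CK|+\theta^{1+\frac\alpha2}[\CK]_\alpha+\theta^2|\partial_t\CK|
  \le\frac{C_1}{V_{x,t}(\sqrt\theta)}\,e^{-\frac{d^2(x,y)}{C_1\theta}},
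\end{equation}
and if $\|\CT f\|_{L^2(\CM)}\le C_2\|f\|_{L^2(\CM)}$ for all $f\in C_c^\infty(\CM,\CF)$.
\end{definition}

The time integral in \eqref{eq:T} is improper at $s=t$, and its existence almost everywhere for $f\in C_c^\infty$ is part of the hypothesis. The exact interpretation does not matter: we use linearity, and we use \eqref{eq:T} only at points near which $f$ vanishes.

We absorb the density $d\mu_{g(s)}/d\mu_{g(0)}$ into $\CK$. It is bounded and depends only on $(y,s)$, so \eqref{eq:kernel} persists with a new constant. We also extend $\CT f$ to $\CX$ by setting
\[
  \CT f(x,t)=0\quad\text{for } t<-1.
\]

\begin{lemma}
\label{lem:kernel}
There is $L=L(n,\Lambda_0)\ge1$ such that, for $-1\le s<t\le0$ and $\theta=t-s$,
\begin{align}
  \int_{M\setminus B_r(x)}|\CK(x,t;y,s)|\,dy&\le Cr^{-2}\qquad(r>0),\label{eq:K1}\\
  \int_M|\partial_t\CK(x,t;y,s)|\,dy&\le C\theta^{-2},\label{eq:K2}\\
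  \int_M|\CK(x,t;y,s)-\tau\CK(x',t;y,s)|\,dy&\le C\,d(x,x')^\alpha\,\theta^{-1-\frac\alpha2}.\label{eq:K3}
\end{align}
In \eqref{eq:K3} we assume $L\,d(x,x')\le\sqrt\theta$, and $\tau$ is as in Definition~\ref{def:CZ}.
\end{lemma}

\begin{proof}
Choose $L$ so that $L\,d(x,x')\le\sqrt\theta$ forces $d_t(x,x')<\rho\sqrt\theta$. By the equivalence of the metrics and \eqref{eq:BG}, the right side of \eqref{eq:kernel} is at most $CG(y)$, where
\[
  G(y)=V_x(\sqrt\theta)^{-1}e^{-\frac{d^2(x,y)}{C_1\theta}}.
\]
Since $\theta\le1$, the set $\{k-1\le d(x,y)/\sqrt\theta<k\}$ has volume at most $k^ne^{Ck}V_x(\sqrt\theta)$. Therefore
\[
  \int_M\Big(1+\frac{d^2(x,y)}{\theta}\Big)G(y)\,dy\le\sum_{k\ge1}(1+k^2)\,k^n\,e^{Ck-\frac{(k-1)^2}{C_1}}\le C.
\]
This gives \eqref{eq:K2} and \eqref{eq:K3}. It also gives \eqref{eq:K1}, because $\theta^{-1}\le r^{-2}d^2(x,y)/\theta$ outside $B_r(x)$.
\end{proof}

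\begin{lemma}
\label{lem:osc}
Let $b\in C_c^\infty(\CM,\CF)$ with $|b|\le1$, and let $u=|\CT b|$. Then every ball $P=P_r(x_0,t_0)\subset\CX$ with $r\le3$ satisfies
\begin{equation}
\label{eq:osc}
  \int_P\int_P\big(u(X)-\kappa u(X')\big)_+^2\,dX\,dX'\le C|P|^2.
\end{equation}
\end{lemma}

\begin{proof}
Cover $\CM$ by the three relatively open sets
\begin{align*}
  U_1&=\{(y,s):|s-t_0|<6L^2r^2,\ d(y,x_0)<3r\},\\
  U_2&=\{(y,s):|s-t_0|<6L^2r^2,\ d(y,x_0)>2r\},\\
  U_3&=\{(y,s):|s-t_0|>5L^2r^2\}.
\end{align*}
A smooth partition of unity gives $b=b_1+b_2+b_3$, with $b_i\in C_c^\infty$ supported in $U_i$ and $|b_i|\le1$.

\medskip
\textit{Step 1. The function $v=|\CT b_1|+|\CT b_2|$ satisfies $\int_Pv^2\le C|P|$.}

By the $L^2$ bound, \eqref{eq:BG} and \eqref{eq:doubling},
\[
  \|\CT b_1\|_{L^2}^2\le C|U_1|\le Cr^2V_{x_0}(3r)\le C|P|.
\]
If $(x,t)\in P$ and $(y,s)\in U_2$, then $d(x,y)>r$. So \eqref{eq:K1} gives $|\CT b_2|\le12L^2r^2\cdot Cr^{-2}\le C$ on $P$.

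\medskip
\textit{Step 2. The section $w=\CT b_3$ satisfies $|w(X)|\le\kappa|w(X')|+C$ for $X,X'\in P$.}

For a point of $P$, only the times $s<\sigma:=t_0-5L^2r^2$ contribute to $w$. If $\sigma\le-1$, then $w=0$ on $P$. Otherwise $P\subset\CM$, and
\[
  w(x,t)=\int_{-1}^{\sigma}\int_M\CK(x,t;y,s)b_3(y,s)\,dy\,ds\qquad\text{for }(x,t)\in P,
\]
with $t-s>4L^2r^2$ throughout. Let $X=(x,t)$ and $X'=(x',t')$ lie in $P$. Then $L\,d(x,x')<2Lr<\sqrt{t-s}$ and $|t-t'|<2r^2$. Fix a parallel transport $\tau$ from $x'$ to $x$ as in Definition~\ref{def:CZ}. By \eqref{eq:K3} and \eqref{eq:K2},
\begin{align*}
  |w(x,t)-\tau w(x',t)|&\le Cr^\alpha\int_{r^2}^\infty\theta^{-1-\frac\alpha2}\,d\theta\le C,\\
  |w(x',t)-w(x',t')|&\le Cr^2\int_{r^2}^\infty\theta^{-2}\,d\theta\le C.
\end{align*}
The claim now follows from \eqref{eq:tau}.

\medskip
Since $\big|u-|w|\big|\le v$, Step 2 gives
\[
  u(X)-\kappa u(X')\le v(X)+\kappa v(X')+C
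\]
for almost all $X,X'\in P$. Squaring the positive part and using Step 1, we obtain \eqref{eq:osc}.
\end{proof}

\begin{proposition}
\label{prop:level}
Let $N=\kappa+1$. There is a constant $C_0>0$ such that, for all $b\in C_c^\infty(\CM,\CF)$ and $\lambda>0$,
\begin{equation}
\label{eq:level}
  |\{|\CT b|>N\lambda\}|\le C_0\,\frac{\|b\|_{L^\infty}^2}{\lambda^2}\,|\{|\CT b|>\lambda\}|.
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity we may assume $\|b\|_{L^\infty}=1$. Let $u=|\CT b|$. Take a compact set $E$ and an open set $U$ of $\CX$ with
\[
  E\subset\{u>N\lambda\},\qquad \{u>\lambda\}\subset U\subset M\times(-2,0].
\]
Since $u=0$ for $t<-1$ and the measure is regular, it suffices to prove $|E|\le C\lambda^{-2}|U|$.

Call a ball $P$ \emph{heavy} if $|U\cap P|>\frac12|P|$. No ball of radius $3$ is heavy, because
\[
  |U\cap P_3(x,t)|\le2V_x(3)\le\tfrac29|P_3(x,t)|.
\]
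On the other hand, all small balls about a point $Z\in E$ lie in $U$, and are heavy. Let $r$ be the largest of the numbers $1,\frac13,\frac19,\dots$ for which $P=P_r(Z)$ is heavy. Then $P^*=P_{3r}(Z)$ is not heavy, that is, $|P^*\setminus U|\ge\frac12|P^*|$.

If $X\in E$ and $X'\notin U$, then $u(X)-\kappa u(X')>\lambda$. Lemma~\ref{lem:osc}, applied to $P^*$, therefore gives
\[
  \lambda^2\,|E\cap P^*|\cdot\tfrac12|P^*|\le C|P^*|^2.
\]
By \eqref{eq:doubling} and the heaviness of $P$,
\begin{equation}
\label{eq:oneball}
  |E\cap P^*|\le C\lambda^{-2}|P^*|\le C\lambda^{-2}|U\cap P|.
\end{equation}
Finitely many of the balls $P$ cover $E$. By Lemma~\ref{lem:vitali}, there are disjoint ones $P_i$ among them such that the $P_i^*$ cover $E$. Summing \eqref{eq:oneball} over $i$ gives $|E|\le C\lambda^{-2}|U|$.
\end{proof}

\section{The Calder\'on-Zygmund inequalities}
\label{sec:CZ}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
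We first treat compactly supported sections.

\medskip
\textit{Step 1. Inequality \eqref{eq:main} holds for $f\in C_c^\infty(\CM,\CF)$.}

For $p=2$ this is the hypothesis, so let $p>2$. Put
\[
  m(\lambda)=|\{|\CT f|>\lambda\}|,\qquad R=2N+1,
\]
and define $\varepsilon>0$ by $C_0\varepsilon^2=\frac12R^{-p}$. Fix a smooth function $\psi:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$. Given $\lambda>0$, set
\[
  b=\psi\Big(\frac{|f|^2}{\varepsilon^2\lambda^2}\Big)f,\qquad h=f-b.
\]
Both sections lie in $C_c^\infty$. We have $|b|\le2\varepsilon\lambda$ and $|h|\le|f|$, and $h$ vanishes where $|f|\le\varepsilon\lambda$. Using the triangle inequality, then Proposition~\ref{prop:level} at level $2\lambda$, and then the triangle inequality again, we get
\begin{align*}
  m(R\lambda)&\le|\{|\CT b|>2N\lambda\}|+|\{|\CT h|>\lambda\}|\\
  &\le\tfrac12R^{-p}\,|\{|\CT b|>2\lambda\}|+|\{|\CT h|>\lambda\}|\\
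  &\le\tfrac12R^{-p}\,m(\lambda)+2\,|\{|\CT h|>\lambda\}|.
\end{align*}
Chebyshev's inequality and the $L^2$ bound for $\CT h$ now yield
\begin{equation}
\label{eq:goodlambda}
  m(R\lambda)\le\tfrac12R^{-p}\,m(\lambda)+\frac{C}{\lambda^2}\int_{\{|f|>\varepsilon\lambda\}}|f|^2.
\end{equation}

For $A>0$ let $I(A)=\int_0^A\lambda^{p-1}m(\lambda)\,d\lambda$. This is finite, since $m(\lambda)\le\lambda^{-2}\|\CT f\|_{L^2}^2$ and $p>2$. Multiply \eqref{eq:goodlambda} by $\lambda^{p-1}$ and integrate over $(0,A)$. By Fubini's theorem,
\[
  R^{-p}I(RA)\le\tfrac12R^{-p}I(A)+\frac{C\varepsilon^{2-p}}{p-2}\,\|f\|_{L^p}^p.
\]
As $I(A)\le I(RA)$, it follows that $I(A)\le C\|f\|_{L^p}^p$. Since $pI(A)\to\|\CT f\|_{L^p}^p$ as $A\to\infty$, this proves \eqref{eq:main}.

\medskip
\textit{Step 2. Inequality \eqref{eq:main} holds for all smooth $f\in L^p(\CM,\CF)$.}

Fix $q\in M$ and choose $\chi_j\in C_c^\infty(M)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_j(q)$. Fix $(x,t)\in\CM$. On the set $\{(y,s):d(x,y)\ge1,\ -1\le s<t\}$, the kernel $\CK(x,t;\cdot)$ is integrable by \eqref{eq:K1}. It is also bounded there, because \eqref{eq:kernel} and \eqref{eq:BG} give
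\[
  |\CK|\le CV_x(1)^{-1}\theta^{-1-\frac n2}e^{-\frac1{C_1\theta}}.
\]
Hence it belongs to $L^{p/(p-1)}$ on this set. For large $j$, the section $(1-\chi_j)f$ vanishes where $d(x,y)<1$, and it tends to $0$ in $L^p$. By H\"older's inequality, the integral $\CT((1-\chi_j)f)(x,t)$ converges absolutely and tends to $0$. Thus $\CT f$ is defined almost everywhere and is the pointwise limit of $\CT(\chi_jf)$. Fatou's lemma and Step 1 give
\[
  \|\CT f\|_{L^p(\CM)}\le\liminf_{j\to\infty}\|\CT(\chi_jf)\|_{L^p(\CM)}\le C\|f\|_{L^p(\CM)}.\qedhere
\]
\end{proof}

\begin{remark}
The curvature bound and the flow equation were used only to obtain \eqref{eq:BG} and the uniform equivalence of the metrics. Theorem~\ref{thm:main} therefore holds for any smooth family of uniformly equivalent complete metrics such that $g(0)$ has Ricci curvature bounded below. The constant then depends on this lower bound, on the equivalence constant and on $\rho$, in place of $\Lambda_0$.
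\end{remark}

\end{document}
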